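\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Aev}{\mathcal{A}^{\mathrm{ev}}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\noproof}{\begin{flushright}\ensuremath{\square}\end{flushright}}

\begin{document}
\title{Vassiliev classes of long knots in even dimensions through a Berezin integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

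\begin{abstract}
The lower line of the Vassiliev spectral sequence for long knots in $\mathbb{R}^d$ is the bialgebra of chord diagrams when $d$ is odd, and a superanalogue of it when $d$ is even. We construct weight systems for the even theory, in every loop order, as Berezin integrals of holonomies in a Grassmann algebra. By evaluating them on explicit graphs, we show that the classical space of connected Jacobi diagrams of degree $n\geq 2$ is a quotient of the primitive part of the even bialgebra in degree $2n+1$. We also show that this primitive part has dimension at least $e^{c\sqrt n}$ in every large degree $n$, for any $c<\pi/\sqrt3$. The best earlier bound was linear.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a construction which converts the weight systems of classical knot theory into cohomology classes of the space of long knots in an \emph{even}-dimensional Euclidean space. The first term of Vassiliev's spectral sequence for long knots in $\mathbb{R}^d$ depends, up to regrading, only on the parity of $d$. When $d$ is odd, its lower line is the bialgebra of chord diagrams, which is dual to the graded space of finite type knot invariants \cite{barnatan}. When $d$ is even, it is the bialgebra of \emph{chord superdiagrams} studied by Turchin \cite{turlong,turother}. This has the same generators and relations, but different signs. Cattaneo, Cotta-Ramusino and Longoni \cite{ccl} realized the duals of both bialgebras by configuration space integrals.

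The change of signs has a serious effect on what is known. In the classical theory every metric Lie algebra supplies weight systems. Using $\mathfrak{gl}_N$, Chmutov and Duzhin \cite{chmduz} proved that the primitive part grows faster than any polynomial in the degree $n$, and Dasbach \cite{dasbach} improved this to $e^{c\sqrt n}$ for every $c<\pi\sqrt{2/3}$. These weight systems do not satisfy the sign rules of the even theory. The primitive part of the even bialgebra, which we denote by $\E_n$ in degree $n$, has instead been studied one loop order at a time. The parts with at most one loop are described in \cite{aronetur}, and the two-loop part was computed by Conant, Costello, Turchin and Weed \cite{cctw}. Beyond this there are computer calculations in low degrees \cite{turother,kwz}. To our knowledge the best lower bound for $\dim\E_n$ has been the linear one that comes from two loops, and it applies only when $n\equiv0,3$ modulo $4$. The more recent results of Yoshioka \cite{yoshioka} and Irikura \cite{irikura} on uni-trivalent graphs with more loops concern embeddings of even codimension, whereas here the codimension $d-1$ is odd.

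This leaves two questions, both part of the general problem of computing hairy graph cohomology posed in \cite{kwz}. Do the classical weight systems have counterparts in even dimensions? Does $\dim\E_n$ grow faster than polynomially? We answer both in the affirmative. Write $\B_{g,m}$ for the classical space of connected Jacobi diagrams with $g$ loops and $m$ legs, and $\E_{g,k}$ for its even analogue. For all $g\geq2$ and $m\geq0$ we construct a surjection
\[ \E_{g,2m+g}\longrightarrow\B_{g,m} \]
and determine its kernel (Theorem \ref{thm_quotient}). Thus every primitive weight system of degree $n\geq2$, whether for knots or for homology spheres, reappears in the even theory in degree $2n+1$. A variant of the construction reaches the even degrees, and we obtain (Theorem \ref{thm_growth})
\[ \liminf_{n\to\infty}\frac{\log\dim\E_n}{\sqrt n}\geq\frac{\pi}{\sqrt3}. \]
We do not prove a matching upper bound. In view of the surjection, such a bound would also settle the order of growth of the logarithm of the number of classical primitive invariants.

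The closest earlier work is that of Turchin and Willwacher \cite{turwill}. They expressed hairy graph cohomology in terms of graphs without legs, with coefficients in representations of $\mathrm{Out}(F_g)$. In even codimension the coefficients are polynomials on the first cohomology of the graph. In odd codimension they are closed polynomial differential forms. The action on these forms does not in general factor through $GL_g(\Z)$, but it does so on the graded quotients of a Hodge filtration. Our starting point is that on forms of degrees $g$ and $g-1$ there is no need to pass to graded quotients. Moreover, the determinant carried by a form of degree $g$ is exactly the sign by which the two parities of $d$ differ. We give a direct treatment of this part of their picture, which leads to a formula for the weight systems and does not depend on their theorem.

The paper is arranged in the following way. Section \ref{sec_diagrams} recalls the two spaces of diagrams and their relation to spaces of knots. Section \ref{sec_coeff} discusses weight systems with coefficients and gives two sources of them, namely classical weight systems and planar surfaces. Section \ref{sec_main} contains the main construction. In Section \ref{sec_pairing} we evaluate the resulting weight systems on explicit graphs and deduce the comparison with the classical theory. Section \ref{sec_compute} derives the lower bounds.

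\subsection{Notation and conventions}

All vector spaces are over $\Q$. By a \emph{graph} we mean a finite connected graph whose vertices have valency one or three, with at least one trivalent vertex. Loops and multiple edges are allowed. The univalent vertices are called \emph{legs}, and a graph without legs is \emph{closed}. An edge is \emph{internal} if it does not meet a leg. A \emph{flag} is a half-edge at a vertex which is not a leg. A \emph{fork} is a trivalent vertex adjacent to two legs.

We write $H_1(G)$ for integral homology and $H^1(G)$ for rational cohomology. The latter is spanned by the directed edges of $G$. The relations are that reversing an edge changes its sign, and that the edges directed out of any vertex sum to zero. The \emph{loop order} $g$ of $G$ is the rank of $H_1(G)$. If $G$ has $k$ legs, its \emph{degree} is $g+k-1$, which is half the number of vertices.

Suppose that $g\geq2$. The \emph{body} of $G$ is the largest subcomplex without univalent vertices. The graph $G$ is obtained from its body by attaching a rooted tree at each bivalent vertex. Erasing the bivalent vertices of the body gives a closed graph, called the \emph{core} of $G$.

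A \emph{vertex orientation} is a cyclic order of the flags at every trivalent vertex. A tree is attached \emph{positively} to a directed edge if the cyclic order at the point of attachment is (incoming, tree, outgoing). For $\mm=(m_1,\ldots,m_g)\in\Z_{\geq0}^g$ we put $|\mm|:=\sum m_i$, $\mm!:=\prod m_i!$ and $t^{\mm}:=\prod t_i^{m_i}$.

\section{Jacobi diagrams} \label{sec_diagrams}

In this section we recall the spaces of diagrams belonging to the two parities of $d$. We then rewrite the even one in terms of vertex orientations, so that the two may be compared.

\subsection{The two sign conventions}

Let $G_0$ be as in the definition of a graph, except that it has one vertex of valency four, with flags $a,b,c,d$. This vertex can be expanded into an edge $e$, with flags $e'$ and $e''$, in three ways. We denote the resulting graphs by $G_1,G_2,G_3$; their new vertices are
\begin{equation} \label{eqn_triple}
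(a,b,e')(e'',c,d),\qquad (b,c,e')(e'',a,d),\qquad (c,a,e')(e'',b,d).
\end{equation}
Contracting $e$ identifies each $H_1(G_i)$ with $H_1(G_0)$.

\begin{defi}
The space $\B_{g,m}$ is spanned by the isomorphism classes of vertex-oriented graphs with loop order $g$ and $m$ legs, subject to the following relations.
\begin{enumerate}
\item[(AS)] Reversing the cyclic order at one vertex changes the sign.
\item[(IHX)] $G_1+G_2+G_3=0$, where the new vertices have the cyclic orders \eqref{eqn_triple} and the other cyclic orders agree.
\end{enumerate}
\end{defi}

In the presence of (AS), renaming the flags $a,b,c,d$ changes the relation (IHX) only by a sign.

\begin{defi}
The space $\E_{g,k}$ is spanned by the isomorphism classes of graphs with loop order $g$ and $k$ legs, together with an ordering of the internal edges. Reordering the edges multiplies a graph by the sign of the permutation. We also impose $G_1+G_2+G_3=0$, where $e$ comes first and the other internal edges are ordered in the same way in all three graphs. We put
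\[ \E_n:=\bigoplus_{g+k-1=n,\ k\geq1}\E_{g,k}. \]
A linear functional on $\E_{g,k}$ is called an \emph{even weight system}.
\end{defi}

A \emph{decorated graph} $(G,o)$ is a vertex-oriented graph $G$ whose legs are numbered from $1$ to $k$, together with a generator $o$ of $\Lambda^gH_1(G)$. The next lemma is a version of a standard comparison of orientations, cf. \cite{convog}.

\begin{lemma} \label{lem_orient}
The space $\E_{g,k}$ is isomorphic to the span of the decorated graphs with loop order $g$ and $k$ legs, modulo \textup{(AS)}, \textup{(IHX)}, the relation $(G,-o)=-(G,o)$, and the rule that renumbering the legs multiplies a graph by the sign of the permutation.
\end{lemma}

\begin{proof}
Take an ordering of the internal edges, a numbering of the legs and a generator $o$. Choose a direction for each internal edge. Let $C_1$ and $C_0$ be the vector spaces with bases the internal edges and the trivalent vertices. The exact sequence
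\[ 0\to H_1(G)\otimes\Q\to C_1\to C_0\to\Q\to0 \]
determines an orientation of $C_0$, that is, an ordering of the trivalent vertices up to even permutations.

We can now list the flags in two ways. The first list gives the initial and terminal flag of each internal edge, followed by the flags leading to the legs, in numerical order. The second list goes through the vertices in order, and requires a vertex orientation. The condition that the two lists differ by an even permutation determines this vertex orientation up to an even number of reversals. Changing the direction of an edge changes the parity of both lists, since the second consists of blocks of odd length. The result is therefore independent of the directions. It changes by one reversal when we negate $o$, transpose two legs or transpose two internal edges. This identifies the two sets of generators with their sign rules, compatibly with isomorphisms of graphs.

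It remains to compare the three-term relations. Direct $e$ from $e'$ to $e''$, and call its ends $u'$ and $u''$. For each $i$, the complex $C_1\to C_0$ of $G_i$ is an extension of that of $G_0$ by the complex $e\mapsto u''-u'$. Hence the induced ordering of the vertices does not depend on $i$, and neither does the first list. The three arrangements \eqref{eqn_triple} differ by even permutations. Up to a common sign, they are therefore the vertex orientations which our rule assigns to $G_1,G_2,G_3$.
\end{proof}

From now on we use this description of $\E_{g,k}$. For every closed vertex-oriented graph $\Gamma$ we fix a spanning tree, and we number and direct the remaining edges $e_1,\ldots,e_g$. These form a basis of $H^1(\Gamma)$. We denote the dual basis of $H_1(\Gamma)$ by $\gamma_1,\ldots,\gamma_g$.

\begin{lemma} \label{lem_span}
For $g\geq2$, the spaces $\B_{g,m}$ and $\E_{g,k}$ are spanned by graphs in which every leg is attached directly and positively to one of the edges $e_1,\ldots,e_g$ of the core.
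\end{lemma}

\begin{proof}
Applying (IHX) to the root edge of an attached tree with several legs replaces it by two smaller trees. We may therefore assume that all the trees are single legs. Choose a root of the spanning tree. If an edge of the spanning tree carries legs, then (IHX) moves the last of them through the end of that edge which is further from the root. In each resulting term this leg lies on some $e_i$, or on an edge of the spanning tree further from the root. This process terminates. Finally, (AS) makes all the attachments positive.
\end{proof}

\subsection{Relationship to spaces of knots}

For $n\geq2$, the space $\mathcal{P}_n:=\bigoplus_{g+m-1=n,\,m\geq1}\B_{g,m}$ is dual to the degree $n$ graded piece of the primitive finite type invariants of knots \cite{barnatan}. The space $\B_{n+1,0}$ plays the same role for integral homology spheres \cite{le}.

For even $d$, the graph complex of \cite[\S 8]{turhodge} and \cite{aronetur} is oriented by an ordering of the legs and the edges, all of which are odd. Pairing each leg with its edge leaves an ordering of the internal edges. The differential expands vertices, so the homology of this complex on uni-trivalent graphs is $\bigoplus_n\E_n$. The results of these papers, together with the collapse theorems of \cite{altv,ltv}, give the following.

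\begin{theorem} \label{thm_knots}
Let $d\geq4$ be even and let $\mathcal{K}_d$ be the space of long knots in $\mathbb{R}^d$.
\begin{enumerate}
\item For $n\geq2$, the space $\E_n$ is a direct summand of $\pi_{n(d-3)}(\mathcal{K}_d)\otimes\Q$.
\item The rational Vassiliev spectral sequence of $\mathcal{K}_d$ collapses at its first term. Its lower line, the bialgebra $\Aev=\bigoplus_n\Aev_n$ of chord superdiagrams, is the free graded commutative algebra on $\bigoplus_{n\geq2}\E_n$.
\end{enumerate}
\end{theorem}
\noproof

We use this theorem only to interpret our results and in Corollary \ref{cor_total}.

\section{Weight systems with coefficients} \label{sec_coeff}

In this section we describe the input for our construction. It is a weight system on closed graphs whose value on $\Gamma$ lies in a vector space built from $H_1(\Gamma)$. We assume that $g\geq2$ in this and the next two sections.

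\begin{defi}
Let $\V$ be a functor from free abelian groups of rank $g$, and their isomorphisms, to vector spaces. A \emph{weight system with coefficients in $\V$} assigns an element $w(\Gamma)\in\V(H_1(\Gamma))$ to each closed vertex-oriented graph $\Gamma$ of loop order $g$. It is required to be compatible with isomorphisms, to change sign when a cyclic order is reversed, and to satisfy
\[ w(\Gamma_1)+w(\Gamma_2)+w(\Gamma_3)=0\quad\text{in }\V(H_1(\Gamma_0)) \]
for every triple \eqref{eqn_triple}. We denote the space of these weight systems by $\W_g(\V)$.
\end{defi}

\subsection{Differential forms}

Let $H$ be free abelian of rank $g$, and put $H_\Q:=H\otimes\Q$. We regard $S^mH_\Q\otimes\Lambda^qH_\Q$ as the space of $q$-forms on $H_\Q^*$ whose coefficients are homogeneous polynomials of degree $m$. A basis $\gamma_1,\ldots,\gamma_g$ of $H$ gives coordinates $t_1,\ldots,t_g$ on $H_\Q^*$. Let $Z^{m,q}(H)$ be the subspace of closed forms, and put
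\[ \ZZ^{m,q}(H):=\mathrm{Hom}\big(\Lambda^gH,Z^{m,q}(H)\big). \]
Only two values of $q$ will concern us. A generator $o$ of $\Lambda^gH$ is a volume form on $H_\Q^*$. The maps $o\mapsto fo$ and $o\mapsto\iota_Xo$ give natural identifications
\begin{equation} \label{eqn_twotop}
\ZZ^{m,g}(H)=S^mH_\Q,\qquad \ZZ^{m,g-1}(H)=\{X\in S^mH_\Q\otimes H_\Q^*:\operatorname{div}X=0\}.
\end{equation}

\subsection{Classical weight systems}

It is well known that the legs of a Jacobi diagram may be encoded by a polynomial, see for example \cite{mosoht}. Let $\Gamma[\mm]\in\B_{g,|\mm|}$ be obtained from $\Gamma$ by attaching $m_i$ legs positively to each $e_i$.

\begin{prop} \label{prop_classical}
For every linear functional $\phi$ on $\B_{g,m}$, the formula
\[ w_\phi(\Gamma):=\sum_{|\mm|=m}\phi(\Gamma[\mm])\,\frac{t^{\mm}}{\mm!} \]
defines an element of $\W_g(\ZZ^{m,g})$.
\end{prop}

\begin{proof}
Given any directed edges $f_1,\ldots,f_m$ of $\Gamma$, attach a leg positively to each of them and apply $\phi$. Since the legs are unnumbered, the result does not depend on their order along an edge and is symmetric in the $f_i$. By (AS) it changes sign when some $f_i$ is reversed. By (IHX) its sum over the three edges directed out of a vertex is zero. We obtain a symmetric $m$-linear form on $H^1(\Gamma)$, and $m!\,w_\phi(\Gamma)$ is its restriction to the diagonal. This description does not involve the spanning tree, so $w_\phi$ is compatible with isomorphisms and with (AS). For a triple $\Gamma_1,\Gamma_2,\Gamma_3$, a cohomology class may be represented in all three graphs by the same combination of edges of $\Gamma_0$. No leg is then attached to $e$, and the three-term relation follows from (IHX) in $\B_{g,m}$.
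\end{proof}

\subsection{Planar surfaces}

Our second source of weight systems is a version with coefficients of the leading term of the $\mathfrak{gl}_N$ weight system, which Bar-Natan \cite{fourcolor} interpreted as a signed count of planar embeddings. The use of one variable for each boundary component goes back to \cite{barnatan,chmduz,dasbach}.

Let $A:=\Z^{g+1}/\Z(1,\ldots,1)$. The group $\mathbb{S}_{g+1}\times\{\pm1\}$ acts on $A$. Any vertex orientation $\tau$ of a closed graph $\Gamma$ thickens it to an oriented surface, and we call $\tau$ \emph{planar} if this surface has genus zero. In this case there are $g+1$ oriented boundary components. They generate $H_1(\Gamma)$, subject only to the relation that their sum is zero. Numbering them gives an isomorphism $\beta_\tau:A\to H_1(\Gamma)$, which is well defined up to $\mathbb{S}_{g+1}$. If $\Gamma$ is already vertex-oriented, let $|\tau|$ be the number of vertices at which $\tau$ differs from the given orientation.

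\begin{prop} \label{prop_planar}
For every functor $\V$, the formula
\[ w_v(\Gamma):=\sum_{\tau\text{ planar}}(-1)^{|\tau|}\,\V(\beta_\tau)(v) \]
defines an injective map $\V(A)^{\mathbb{S}_{g+1}\times\{\pm1\}}\to\W_g(\V)$.
\end{prop}

\begin{proof}
The formula is well defined because $v$ is $\mathbb{S}_{g+1}$-invariant. It is clearly compatible with isomorphisms and with (AS). Consider a triple \eqref{eqn_triple}, and fix $\tau$ away from the edge $e$. There are twelve ways to choose one of the three graphs and the cyclic orders at the ends of $e$. Contracting $e$ produces a cyclic order of $a,b,c,d$, which we read as a word in $a,b,c$ by putting $d$ last. The twelve words, with their signs, are the terms in the expansion of
\[ [[a,b],c]+[[b,c],a]+[[c,a],b], \]
so each word occurs twice with opposite signs. Contracting $e$ changes neither the surface nor the classes of its boundary components. The terms therefore cancel in pairs.

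To prove injectivity, we choose a graph $\Gamma$ with exactly two planar vertex orientations $\tau$ and $\bar\tau$, opposite at every vertex. For $g=2$ the theta graph has this property. For $g\geq3$ we take the edge graph of a polytope obtained from the tetrahedron by $g-3$ successive truncations of a vertex. This graph is $3$-connected, so its embedding in the sphere is unique up to homeomorphism by Whitney's theorem \cite{whitney}. Since $\Gamma$ has an even number of vertices, $\tau$ and $\bar\tau$ occur with the same sign. They give the same surface with opposite orientations, so $\beta_{\bar\tau}=-\beta_\tau$. As $v$ is fixed by $-1$, we get $w_v(\Gamma)=\pm2\,\V(\beta_\tau)(v)$.
\end{proof}

\section{Holonomy in a Grassmann algebra and the main construction} \label{sec_main}

In this section we turn an element of $\W_g(\ZZ^{m,q})$, for $q\in\{g-1,g\}$, into an even weight system on graphs with $k=2m+q$ legs. The trees attached to the body of a graph define a flat connection with values in a nilpotent group. We substitute its holonomy into the differential form assigned to the core, and integrate over the odd variables.

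\subsection{Functions of the holonomy}

Let $R=\bigoplus_iR^i$ be the exterior algebra on generators $y_1,\ldots,y_k$. The \emph{Berezin integral} $\int:R\to\Q$ takes the coefficient of $y_1\cdots y_k$. For $\theta\in R^1$ and $s\in R^2$ we write $(\theta,s):=(1+\theta)e^{s}$. Since $\theta^2=0$ and $R^2$ is central, these elements form a subgroup $N$ of the units of $R$, in which
\begin{equation} \label{eqn_group}
(\theta,s)(\theta',s')=(\theta+\theta',\,s+s'+\theta\theta'),\qquad (\eta,r)(\theta,s)(\eta,r)^{-1}=(\theta,\,s+2\eta\theta).
\end{equation}

Let $F$ be a free group of rank $g$ with abelianization $H$, and let $\rho:F\to N$ be a homomorphism. Choose a basis of $F$, and let $(\theta_i,s_i)$ be the images of its elements. For a polynomial form $\omega$ on $H_\Q^*$, we define $\omega[\rho]\in R$ by the substitution
\[ t_i\mapsto s_i,\qquad dt_i\mapsto\theta_i. \]

\begin{lemma} \label{lem_invariant}
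If $\omega$ is a closed $q$-form and $q\geq g-1$, then $\omega[\rho]$ does not depend on the basis of $F$, and is unchanged when $\rho$ is conjugated by an element of $N$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in F$ has coordinates $n_1,\ldots,n_g$ in $H$. By \eqref{eqn_group},
\[ \rho(\gamma)=\Big(\sum_in_i\theta_i,\ \sum_in_is_i+\sum_{i<j}c_{ij}\theta_i\theta_j\Big) \]
for some integers $c_{ij}$. Hence the substitution defined by another basis still sends $dt_i$ to $\theta_i$, and sends $t_i$ to $s_i$ plus a quadratic expression in the $\theta_j$. Every term in the resulting change of $\omega[\rho]$ contains at least $q+2>g$ factors from $\theta_1,\ldots,\theta_g$, and so vanishes.

Conjugation by $(\eta,r)$ replaces $s_i$ by $s_i+2\eta\theta_i$. Since $\eta^2=0$, Taylor's formula shows that $\omega[\rho]$ changes by $2\eta\cdot(d\omega)[\rho]$, which is zero.
\end{proof}

\begin{rem}
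For smaller $q$ the quadratic terms survive. This accounts for the representations of $\mathrm{Out}(F_g)$ on closed forms in \cite{turwill} which do not factor through $GL_g(\Z)$.
\end{rem}

\subsection{Even weight systems}

Let $(G,o)$ be a decorated graph with core $\Gamma$. To each rooted tree $T$ attached to its body we assign an element $\lambda(T)\in R$. If $T$ is the leg numbered $a$, then $\lambda(T):=y_a$. If $T$ consists of two branches $T'$ and $T''$, meeting at a vertex with cyclic order $(T',T'',\text{root})$, then
\[ \lambda(T):=\lambda(T')\lambda(T'')-\lambda(T'')\lambda(T'). \]
Note that this is the ordinary commutator. A tree with two legs gives $2y_ay_b$, and a tree with three or more legs gives zero. In all cases $1+\lambda(T)$ lies in $N$, with inverse $1-\lambda(T)$.

A path in the body picks up the factor $1+\lambda(T)$ each time it passes a tree $T$ that is attached positively with respect to its direction, and the factor $1-\lambda(T)$ when it passes in the opposite direction. Choose a base point which is not a point of attachment. Multiplying these factors from left to right defines a homomorphism
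\[ \rho_G:\pi_1(\Gamma)\to N. \]
Changing the base point conjugates $\rho_G$.

\begin{defi}
Let $q\in\{g-1,g\}$, let $k=2m+q$ and let $w\in\W_g(\ZZ^{m,q})$. For a decorated graph $(G,o)$ with $k$ legs and core $\Gamma$, we put
\begin{equation} \label{eqn_main}
Q_w(G,o):=\int\big(w(\Gamma)(o)\big)[\rho_G].
\end{equation}
This is well defined by Lemma \ref{lem_invariant}.
\end{defi}

\begin{theorem} \label{thm_cocycle}
Formula \eqref{eqn_main} defines an even weight system $Q_w:\E_{g,k}\to\Q$.
\end{theorem}

\begin{proof}
We verify the relations of Lemma \ref{lem_orient}. The expression \eqref{eqn_main} is invariant under isomorphisms and odd in $o$. Renumbering the legs amounts to applying an automorphism of $R$ which permutes the $y_a$, and this multiplies the integral by the sign of the permutation.

For the other relations we use the following observation.
\begin{itemize}
\item[($*$)] Let $x$ be an element of $R^1$ or $R^2$ which is divisible by $y_a$. Suppose that factors $1+u_1x,\ldots,1+u_rx$, with $u_i\in\Q$, are inserted at certain points of the body, and that $y_a$ occurs in no other factor. Then the integral \eqref{eqn_main} is a linear form in $(u_1,\ldots,u_r)$.
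\end{itemize}
Indeed, the integral is a polynomial in the $u_i$. The endomorphism $y_a\mapsto\alpha y_a$ of $R$ multiplies every $u_i$ by $\alpha$, and also multiplies the integral by $\alpha$. The polynomial is therefore homogeneous of degree one. Note also that $Q_w$ vanishes if some attached tree has three or more legs, since the corresponding variables do not occur in the integrand.

Reversing the cyclic order at a vertex of the core negates $w(\Gamma)$ and preserves $\rho_G$. Reversing it at any other vertex replaces one factor $1+\lambda(T)$ by $1-\lambda(T)$, which negates the integral by ($*$). This proves (AS).

Now consider a triple \eqref{eqn_triple}. The number of flags among $a,b,c,d$ which belong to the body of $G_0$ is $0$, $2$, $3$ or $4$. Since (AS) holds, we may name the flags as we please.

\emph{No flag lies in the body.} Each $G_i$ has an attached tree with at least three legs, so all three terms vanish.

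\emph{Two flags lie in the body.} Call them $a$ and $d$. Let $B$ and $C$ be the values of $\lambda$ on the trees at $b$ and $c$. The three graphs have the same core, and a path which enters at $a$ and leaves at $d$ picks up the factors
\[ (1+B)(1+C),\qquad 1-(BC-CB),\qquad (1-C)(1+B) \]
respectively. If one of the two trees has more than one leg, then the second term vanishes and $B$ commutes with $C$. The first and third terms then cancel by ($*$).

Otherwise $B$ and $C$ are two of the generators of $R$. Let $\Psi(u,v,z)$ be the integral obtained by inserting the element $(uB+vC,\,zBC)$ of $N$ at this point. It is a polynomial, and rescaling the two generators gives $\Psi(\alpha u,\beta v,\alpha\beta z)=\alpha\beta\,\Psi(u,v,z)$. Hence $\Psi=c_1uv+c_2z$ for some constants $c_1$ and $c_2$. By \eqref{eqn_group}, the sum of the three terms is
\[ \Psi(1,1,1)+\Psi(0,0,-2)+\Psi(1,-1,1)=0. \]

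\emph{Three flags lie in the body.} Call them $a,b,c$, and let $x$ be the value of $\lambda$ on the tree at $d$. The three graphs have the same vertex-oriented core, with a vertex $(a,b,c)$. In each graph, a path leaving this vertex along one of the three flags picks up the factor $1-x$, and each flag occurs once. By ($*$), the sum of the three terms is the integral obtained by inserting $1-x$ on all three flags at once. A path through the vertex now picks up $(1+x)(1-x)=1$. If we take the base point elsewhere, the variables of this tree do not occur in the holonomy, and the integral is zero.

\emph{All four flags lie in the body.} The cores form a triple $\Gamma_1,\Gamma_2,\Gamma_3$. No tree is attached to $e$, so the three holonomies come from the same homomorphism $\pi_1(\Gamma_0)\to N$. The sum vanishes because $w(\Gamma_1)+w(\Gamma_2)+w(\Gamma_3)=0$.
\end{proof}

\section{Evaluation on graphs} \label{sec_pairing}

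In this section we show that the weight systems $Q_w$ are nonzero by evaluating them on a family of graphs. We then use the same calculation to compare the even theory with the classical one.

Let $\Gamma$ be a closed vertex-oriented graph, let $\mm\in\Z_{\geq0}^g$, and let $I=\{i_1<\cdots<i_q\}$ be a subset of $\{1,\ldots,g\}$. We form a decorated graph $\Gamma_{\mm,I}$ as follows. Attach $m_i$ forks positively to each $e_i$. After them, attach a single leg numbered $j$ positively to $e_{i_j}$, for $1\leq j\leq q$. Give the two legs of each fork consecutive numbers $a,a+1$, with cyclic order $(a,a+1,\text{root})$. Finally, take $o:=\gamma_1\wedge\cdots\wedge\gamma_g$.

\begin{theorem} \label{thm_pairing}
Let $q\in\{g-1,g\}$ and $w\in\W_g(\ZZ^{m,q})$. Write
\[ w(\Gamma)(o)=\sum_{|\mm|=m,\ |I|=q}c_{\mm,I}\,t^{\mm}\,dt_{i_1}\cdots dt_{i_q}. \]
Then, for $|\mm|=m$ and $|I|=q$,
\begin{equation} \label{eqn_pairing}
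Q_w(\Gamma_{\mm,I})=2^m\,\mm!\,c_{\mm,I}.
\end{equation}
In particular, the map $w\mapsto Q_w$ from $\W_g(\ZZ^{m,q})$ to $\E_{g,2m+q}^*$ is injective.
\end{theorem}

\begin{proof}
We use the basis of $\pi_1(\Gamma)$ given by the spanning tree. Its holonomies $(\theta_i,s_i)$ satisfy $\theta_{i_j}=y_j$, and $\theta_i=0$ for $i\notin I$. The element $s_i$ is the sum of the $m_i$ terms $2y_ay_{a+1}$ which come from the forks on $e_i$. Hence $s_i^{m_i+1}=0$, and $s_i^{m_i}$ is $2^{m_i}m_i!$ times the product of the corresponding monomials $y_ay_{a+1}$. It follows that only the term indexed by $(\mm,I)$ survives the substitution, and that it gives $2^m\mm!\,c_{\mm,I}\,y_1\cdots y_k$.
\end{proof}

Let $K_{g,m}\subset\E_{g,2m+g}$ be the subspace spanned by the graphs with more than $m$ forks.

\begin{theorem} \label{thm_quotient}
For all $g\geq2$ and $m\geq0$ there is an isomorphism
\[ \sigma:\B_{g,m}\longrightarrow\E_{g,2m+g}/K_{g,m} \]
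which sends $\Gamma[\mm]$ to $\Gamma_{\mm,\{1,\ldots,g\}}$.
\end{theorem}

\begin{proof}
We first record two consequences of (IHX) for decorated graphs.
\begin{enumerate}
\item[(i)] Exchanging the positions of two consecutive legs on an edge changes the graph by a graph in which these legs form a fork. If both legs are attached positively, the exchange is also a transposition of the numbering. Two such legs may therefore be replaced by one half of a fork.
\item[(ii)] A graph vanishes if it has a vertex adjacent to both a leg and a fork. Indeed, the three terms of (IHX) at the edge leading to the fork differ by cyclic permutations of three legs, and so are equal.
\end{enumerate}

Let $D$ be a vertex-oriented graph with loop order $g$ and $m$ legs. Choose a generator $o$ of $\Lambda^gH_1(D)$ and directed edges $f_1,\ldots,f_g$ of $D$. Attach a new leg numbered $i$ positively to each $f_i$, and turn each original leg of $D$ into a fork, numbered and oriented as above. The distribution of the pairs of numbers among the forks is irrelevant, since changing it is an even permutation. By (i), the class of this decorated graph modulo $K_{g,m}$ does not depend on the order of the new legs along an edge. It is alternating in the $f_i$, and changes sign when one of them is reversed. Its sum over the edges directed out of a vertex of $D$ is zero. For a trivalent vertex this is (IHX), and for a leg it is (ii).

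We have thus obtained a linear map $\Lambda^gH^1(D)\to\E_{g,2m+g}/K_{g,m}$. Define $\sigma(D)$ to be its value on the element dual to $o$. Negating $o$ introduces two signs, so $\sigma(D)$ does not depend on $o$. The assignment $\sigma$ clearly respects (AS). It respects (IHX) because, as in Proposition \ref{prop_classical}, cohomology classes may be represented without using the edge $e$. Hence $\sigma$ is well defined on $\B_{g,m}$, and it takes the stated value on $\Gamma[\mm]$.

By Lemma \ref{lem_span} and (i), the space $\E_{g,2m+g}$ is spanned by the graphs $\Gamma_{\mm,I}$ with $2|\mm|+|I|=2m+g$. Such a graph represents $\sigma(\Gamma[\mm])$ if $|I|=g$, and lies in $K_{g,m}$ otherwise. So $\sigma$ is surjective.

Finally, let $\phi$ be a functional on $\B_{g,m}$, and let $w=w_\phi$ be the weight system of Proposition \ref{prop_classical}. If a graph has $2m+g$ legs and more than $m$ forks, then at most $g-2$ of its legs are attached directly to the body. The elements $\theta_1,\ldots,\theta_g$ lie in the span of the corresponding generators, so their product is zero. Hence $Q_w$ vanishes on $K_{g,m}$. By \eqref{eqn_pairing} we have $Q_w(\sigma(\Gamma[\mm]))=2^m\phi(\Gamma[\mm])$, and Lemma \ref{lem_span} gives
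\[ Q_{w_\phi}\circ\sigma=2^m\phi. \]
Since $\phi$ is arbitrary, $\sigma$ is injective.
\end{proof}

\begin{cor} \label{cor_compare}
For every $n\geq2$, the space $\mathcal{P}_n\oplus\B_{n+1,0}$ is a quotient of $\E_{2n+1}$.
\end{cor}

\begin{proof}
If $g+m-1=n$, then $\E_{g,2m+g}$ has degree $2n+1$. The summands with $g\geq2$ are covered by Theorem \ref{thm_quotient}. The summand of $\mathcal{P}_n$ with $g=0$ vanishes by (AS). For $g=1$, both $\B_{1,m}$ and $\E_{1,2m+1}$ are spanned by a wheel, which is nonzero exactly when $m$ is even \cite{aronetur}.
\end{proof}

\begin{rem}
Whether finite type invariants can detect the orientation of a knot depends on whether $\B_{g,m}$ is nonzero for some odd $m$, see \cite{mosoht,kuperberg}. By Theorem \ref{thm_quotient}, an invariant of this kind would force $\E_{g,k}\neq0$ for some $k\equiv g+2$ modulo $4$.
\end{rem}

\section{Partitions and other computations} \label{sec_compute}

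In this section we apply the construction to the weight systems coming from planar surfaces, and count the classes that it produces.

\subsection{Examples}

Let $r_g(a)$ be the number of partitions of $a$ whose parts lie in $\{2,\ldots,g+1\}$. Thus $r_g(0)=1$, and $r_g(a)=0$ for $a<0$.

\begin{theorem} \label{thm_bounds}
Let $g\geq2$ and $m\geq0$. Then
\begin{align*}
\dim\E_{g,2m+g}&\geq r_g(m) &&\text{if $m$ is even},\\
\dim\E_{g,2m+g-1}&\geq r_g(m-2)+r_g(m-3)+\cdots+r_g(m-g) &&\text{if $m$ is odd}.
\end{align*}
\end{theorem}

\begin{proof}
By Proposition \ref{prop_planar} and Theorem \ref{thm_pairing}, the dimension of $\E_{g,2m+q}$ is at least that of $\ZZ^{m,q}(A)^{\mathbb{S}_{g+1}\times\{\pm1\}}$ for $q\in\{g-1,g\}$. The element $-1$ acts by $(-1)^{m+q+g}$, which is $1$ in both cases of the statement. It remains to count the $\mathbb{S}_{g+1}$-invariants in the spaces \eqref{eqn_twotop}.

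The invariant polynomials are freely generated by the power sums of degrees $2,\ldots,g+1$. This gives the first bound. The invariant vector fields form a free module over the invariant polynomials, generated by the gradients of these power sums \cite{solomon}. Those of degree $m$ therefore form a space of dimension $\sum_{i=1}^gr_g(m-i)$. The divergence maps this space onto the invariant polynomials $f$ of degree $m-1$, since $\operatorname{div}(fE)=(m-1+g)f$ for the Euler vector field $E$. Its kernel has dimension $\sum_{i=2}^gr_g(m-i)$.
\end{proof}

For $g=2$, the generating function of these bounds with respect to the number of legs is
\[ \frac{x^2+x^{11}}{(1-x^4)(1-x^{12})}, \]
which agrees with the exact dimensions computed in \cite{cctw}. For larger $g$ they have the correct order of magnitude.

\begin{cor}
Fix $g\geq2$. There are constants $c_g,C_g>0$ such that
\[ c_g\,k^{g-1}\leq\dim\E_{g,k}\leq C_g\,k^{g-1} \]
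for all large $k$ congruent to $g$ or $g+1$ modulo $4$.
\end{cor}

\begin{proof}
The parts $2,\ldots,g+1$ have no common factor, so $r_g(a)\sim a^{g-1}/\big((g-1)!\,(g+1)!\big)$. This gives the lower bound. By Lemma \ref{lem_span}, each of the finitely many cores contributes at most $\binom{k+g-1}{g-1}$ generators.
\end{proof}

\begin{cor} \label{cor_nonzero}
The space $\E_n$ is nonzero for every odd $n\geq3$ and every even $n\geq10$.
\end{cor}

\begin{proof}
For odd $n$, take $m=0$ and $g=(n+1)/2$ in Theorem \ref{thm_bounds}. For even $n$, take $m=3$ and $g=n/2-2\geq3$.
\end{proof}

In low odd degrees, Corollary \ref{cor_compare} and the classical dimensions computed by Bar-Natan and Kneissler \cite{barnatan,kneissler} give the following bounds.
\[
\begin{array}{c|cccccccccc}
n & 5 & 7 & 9 & 11 & 13 & 15 & 17 & 19 & 21 & 23\\ \hline
\dim\E_n\geq & 2 & 2 & 4 & 5 & 8 & 12 & 17 & 24 & 35 & 48
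\end{array}
\]

\begin{rem}
The other case of odd codimension is that of long embeddings $\mathbb{R}^j\to\mathbb{R}^d$ with $j$ even and $d$ odd. The corresponding space of uni-trivalent graphs \cite{aronetur} is the one described in Lemma \ref{lem_orient}, with the generator $o$ omitted. Theorems \ref{thm_cocycle} and \ref{thm_pairing} hold for it, with the same proofs, once $\ZZ^{m,q}$ is replaced by $Z^{m,q}$. The $\mathbb{S}_{g+1}$-invariant $g$-forms are the products of a symmetric polynomial, the Vandermonde polynomial and a volume form. The part with $g$ loops and $2m+g$ legs therefore has dimension at least $r_g\big(m-\binom{g+1}{2}\big)$ whenever $m\equiv g$ modulo $2$.
\end{rem}

\subsection{Growth}

We now let the loop order vary with the degree.

\begin{theorem} \label{thm_growth}
For every $c<\pi/\sqrt3$ and all sufficiently large $n$,
\[ \dim\E_n\geq e^{c\sqrt n}. \]
\end{theorem}

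\begin{proof}
The two spaces in Theorem \ref{thm_bounds} have degrees $2(m+g)-1$ and $2(m+g)-2$. Put $M:=\lfloor n/2\rfloor+1$. Choose $g$ to be $\lceil M^{2/3}\rceil$ or $\lceil M^{2/3}\rceil+1$, in such a way that $m:=M-g$ is even if $n$ is odd, and odd if $n$ is even. Theorem \ref{thm_bounds} gives $\dim\E_n\geq r_g(a)$, where $a$ is $m$ or $m-2$. In either case $a=n/2-O(n^{2/3})$.

Let $p(a)$ be the number of partitions of $a$, and let $p^*(a)$ count those with no part equal to $1$. Then $p(a)=\sum_{i=0}^ap^*(i)$. For $a\geq2$ and $i\leq a$ we have $p^*(i)\leq p^*(a)$; this is clear for $i\leq1$, and otherwise follows by enlarging a largest part. Hence $p^*(a)\geq p(a)/(a+1)$. At most $a\,p(a-g)$ partitions of $a$ have a part greater than $g+1$. Therefore
\[ r_g(a)\geq\frac{p(a)}{a+1}-a\,p(a-g). \]
The Hardy--Ramanujan formula gives $\log p(a)=\pi\sqrt{2a/3}+O(\log a)$. The difference $\sqrt a-\sqrt{a-g}$ is at least $g/(2\sqrt a)$, which is of order $n^{1/6}$. The second term is thus negligible in comparison with the first, and
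\[ \log r_g(a)\geq\pi\sqrt{2a/3}-O(\log a)=\big(1-o(1)\big)\,\pi\sqrt{n/3}. \qedhere \]
\end{proof}

As in the classical case \cite{dasbach}, taking products gives a bound for the whole bialgebra.

\begin{cor} \label{cor_total}
The bialgebra of chord superdiagrams satisfies
\[ \log\dim\Aev_n\geq\Big(\frac{\pi^2}{12}-o(1)\Big)\frac{n}{\log n}. \]
\end{cor}

\begin{proof}
Fix $0<c<\pi/\sqrt3$. Put $a:=\lceil(2\log n/c)^2\rceil$, and write $n=ra+b$ with $a<b\leq2a$. For large $n$ we have $\E_b\neq0$ by Corollary \ref{cor_nonzero}, and $\dim\E_a\geq n^2$ by Theorem \ref{thm_growth}. Multiply a fixed nonzero element of $\E_b$ by $r$ distinct elements of a basis of $\E_a$. By Theorem \ref{thm_knots} these products are linearly independent, so
\[ \dim\Aev_n\geq\binom{n^2}{r}\geq\Big(\frac{n^2}{r}\Big)^r\geq n^r. \]
Since $r\log n\sim c^2n/(4\log n)$, the result follows on letting $c$ tend to $\pi/\sqrt3$.
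\end{proof}

\end{document}
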